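\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\bbZ{{\mathbb Z}}
\def\bbQ{{\mathbb Q}}
\def\bbR{{\mathbb R}}
\def\bbE{{\mathbb E}}
\def\Real{{\mathcal R}}
\def\Sq{{\mathcal S}}
\def\nrm#1{\left\|#1\right\|}

\title{Correlations of Binary Sequences at Three Lags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the correlations that a stationary sequence of signs can have at
prescribed lags or, dually, the ground states of Ising chains with prescribed
couplings and no external field. Using a periodic arrangement of lines and
Euler's theorem on closed trails, we prove that at any three lags $a,b,c$ the
attainable correlations are exactly those of mixtures of square waves. Hence a
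chain with three couplings at arbitrary distances has a ground state whose
period divides $2a$, $2b$ or $2c$, and the set of attainable correlations can
be computed in time polynomial in the number of digits of the lags. Square
waves also suffice for $d+2$ lags spanning $\bbZ^d$, and for two lags in a
finite abelian group. None of these bounds on the number of lags can be raised.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma=(\sigma(n))_{n\in\bbZ}$ be a stationary random sequence with values
$\pm1$. Its \emph{correlation at lag $d$} is $\bbE\,\sigma(0)\sigma(d)$. For a
tuple of lags $D=(d_1,\dots,d_k)$, let $\Real(D)\subseteq[-1,1]^k$ be the set of
all vectors of correlations at these lags that such sequences can have.

We are interested in the following problems about this set.

\begin{itemize}
\item Realizability: Given $D$ and a vector $r$, does $r$ belong to $\Real(D)$?
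\item Ground state energy: Given $D$ and couplings $J\in\bbR^k$, what is the
least value $e(J)$ of $J\cdot r$ on $\Real(D)$? This is the least energy per site
of the Ising chain with Hamiltonian $\sum_n\sum_iJ_i\sigma(n)\sigma(n+d_i)$.
\item Period: How long must the period of a sequence attaining $e(J)$ be?
\item Maximum cut: Join two integers if their difference is one of the lags.
What proportion of the edges of this graph can be cut?
\end{itemize}

The first problem goes back to McMillan \cite{mcmillan}. The general criterion
of McMillan and Shepp \cite{shepp} is an infinite family of linear inequalities,
indexed by the quadratic forms that are non-negative on sign vectors. Matheron
conjectured that an explicit subfamily is enough, and this was disproved by
Lachi\`eze-Rey \cite{lachieze}. For the lags $1,\dots,M$, Martins de Carvalho
and Clark \cite{carvalho} showed that $\Real(D)$ is a polytope spanned by
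periodic sequences, and tabulated it for $M\le5$.

The second and third problems are classical in statistical mechanics. If the
largest lag is $M$, there is a ground state of period at most $2^M$
\cite{bundaru}, which can be found as a cycle of minimum mean weight in a graph
with $2^M$ vertices. Explicit phase diagrams have been worked out for particular
small lags; for $D=(1,2,3)$ there are five phases \cite{zarubin}.

Two lags satisfy just one independent linear relation, and are easy to handle.
For three arbitrary lags we know of no earlier formula, and of no bound on the
period that is polynomial in $M$. In this paper we settle all four problems in
this case.

The answer involves the simplest oscillating sequences. Fix $t\in\bbR$, choose
$\varphi$ uniformly in $[0,1)$, and let $\sigma(n)=1$ exactly when the fractional
part of $tn+\varphi$ is less than $1/2$. We call this a \emph{square wave}. Its
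correlation at lag $d$ is $\Delta(td)$, where
\[\Delta(x)=1-4\nrm x\]
and $\nrm x$ is the distance from $x$ to the nearest integer. Our two main
results are as follows.

\begin{itemize}
\item For all positive integers $a,b,c$,
\[\Real(a,b,c)=\operatorname{conv}\{(\Delta(ta),\Delta(tb),\Delta(tc)):t\in\bbR\}.\]
Every chain with couplings at these three distances has a ground state whose
period divides $2a$, $2b$ or $2c$. The polytope $\Real(a,b,c)$ has
$O(\log(a+b+c))$ vertices, and it can be computed in time polynomial in
$\log(a+b+c)$.

\item More generally, mixtures of square waves give all the correlations for any
number of lags in any finitely generated abelian group, provided that the lags
satisfy at most two independent relations. The ground state energy is then
computable in polynomial time. This covers every translation-invariant Ising
model on $\bbZ^2$ with four pair couplings that span the plane, and the maximum
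cut problem in every $4$-regular circulant graph. With three relations the
description by square waves fails.
\end{itemize}

\noindent We do not solve the problems for four or more lags in $\bbZ$, and we do
not prescribe the mean of the sequence, so there is no external field.

The idea of the proof is the following. The two relations span a plane in
$\bbR^k$. The unit cubes of $\bbR^k$ cut this plane into a periodic pattern of
polygons, and each polygon corresponds to a position in the sequence. The sides
across which a coupling is violated form a graph on a torus, and all degrees in
this graph are even. By Euler's theorem the graph splits into closed trails. We
then forget the order of the sides on these trails, and keep only their total
signed length in each direction. These $k$ numbers turn out to describe a square
wave that is at least as good as the sequence was in this finite window.

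\subsection{Related papers}
The closest earlier result is due to Poljak and Turz\'{\i}k \cite{poljak}. They
showed that a cycle with all chords of one length has a maximum cut of a regular
shape, and derived an algorithm whose running time is linear in the chord length,
up to logarithmic factors. Corollary~\ref{cuts} gives the maximum cut for two
arbitrary lengths and weights, and Theorem~\ref{energyalg} computes it in time
polynomial in the number of digits. For arbitrarily many lags, the surplus of a
maximum cut in a circulant graph is compared with the least eigenvalue, up to a
constant factor, in \cite{chowla}.

Three ingredients of our argument are known.
\begin{itemize}
\item Viewing the violated edges as a subgraph of the dual graph, with prescribed
parities of degrees, is the standard approach to cuts and ground states in the
plane and on the torus \cite{hadlock,barahona}.
\item The arrangement of lines in Section~\ref{secwindow} is a periodic case of
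de~Bruijn's multigrid construction \cite{debruijn}.
\item Cervantes and Krebs \cite{cervantes} describe abelian Cayley graphs by
their lattices of relations in order to find their chromatic numbers.
\end{itemize}

\subsection{Structure of the paper}
Section~\ref{secprelim} defines square waves on abelian groups, and turns the
search for the best square wave into a problem about a lattice.

Section~\ref{secwindow} proves a window theorem (Theorem~\ref{window}): suitably
weighted correlations of \emph{any} configuration in one finite window are those
of a mixture of square waves. The description of $\Real(D)$, of the ground states
and of the maximum cuts follows.

Section~\ref{sechard} gives a sequence that beats all square waves at four lags.
Section~\ref{seccomplexity} contains the algorithms, and
Section~\ref{secconclusion} lists the questions that remain.

\section{Preliminaries}\label{secprelim}

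\subsection{Lags, relations, and characters}

Throughout, $G$ is a finitely generated abelian group and $D=(d_1,\dots,d_k)$ is
a tuple of elements of $G$, called \textbf{lags}. Repeated and zero lags are
allowed. Define $\pi:\bbZ^k\to G$ by $\pi(v)=\sum_iv_id_i$. The kernel $\Lambda$
of $\pi$ is the \textbf{lattice of relations}, and its rank is denoted by
$\rho(D)$. Thus $\rho(D)$ is $k$ minus the rank of the subgroup generated by the
lags. In particular, $\rho(D)=2$ in each of the following cases:
\begin{itemize}
\item three positive lags in $\bbZ$;
\item $d+2$ lags in $\bbZ^d$ that span $\bbR^d$;
\item two lags in a finite group.
\end{itemize}

We fix a basis $\lambda^1,\dots,\lambda^\rho$ of $\Lambda$, where $\rho=\rho(D)$,
and put
\[\ell_i=(\lambda^1_i,\dots,\lambda^\rho_i)\in\bbZ^\rho\qquad(1\le i\le k).\]
These are the columns of the matrix whose rows are the $\lambda^j$, so they span
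$\bbR^\rho$. The unit vectors of $\bbZ^k$ are written $e_1,\dots,e_k$.

A \textbf{character} is a homomorphism $\chi:G\to\bbR/\bbZ$. The characters form a
compact group. Those of $\bbZ$ are the maps $n\mapsto tn$.

\begin{lemma}\label{characters}
Let $x\in\bbR^k$. There is a character $\chi$ with $\chi(d_i)=x_i\bmod1$ for all
$i$ if and only if $x\cdot\lambda\in\bbZ$ for all $\lambda\in\Lambda$. If such an
$x$ is rational, then $\chi$ can be chosen of finite order.
\end{lemma}

\begin{proof}
The condition says that $v\mapsto x\cdot v\bmod1$ factors through
$\pi(\bbZ^k)\cong\bbZ^k/\Lambda$. The resulting homomorphism extends to $G$,
because $\bbR/\bbZ$ is divisible. If $x$ is rational, we extend with values in the
divisible group $\bbQ/\bbZ$. The image is then finite, since $G$ is finitely
generated.
\end{proof}

\subsection{Correlations and square waves}

A \textbf{configuration} is a map $\sigma:G\to\{-1,1\}$. A random configuration is
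\textbf{stationary} if its distribution is invariant under translations. Its
\textbf{correlation vector} is $(\bbE\,\sigma(0)\sigma(d_i))_{i\le k}$, and
$\Real(D)$ is the set of all such vectors. A mixture of stationary distributions
is stationary, so $\Real(D)$ is convex.

A configuration is \textbf{periodic} if it has finitely many translates. Its
correlation vector is defined as that of a uniformly chosen translate.

For a character $\chi$ and $\varphi\in\bbR/\bbZ$, the \textbf{square wave}
$\sigma_{\chi,\varphi}$ takes the value $1$ at $g$ if
$\chi(g)+\varphi\in[0,1/2)$ modulo $1$, and the value $-1$ otherwise. Put
\[\Delta_\chi=\bigl(\Delta(\chi(d_1)),\dots,\Delta(\chi(d_k))\bigr),\qquad
\Sq(D)=\operatorname{conv}\{\Delta_\chi:\chi\text{ a character}\}.\]
As the convex hull of a compact subset of $\bbR^k$, the set $\Sq(D)$ is compact.

\begin{lemma}\label{waves}
We have $\Sq(D)\subseteq\Real(D)$. If $\chi$ has finite order, then each
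$\sigma_{\chi,\varphi}$ is periodic and has correlation vector $\Delta_\chi$.
\end{lemma}

\begin{proof}
Choose $\varphi$ uniformly. A translation of $G$ just shifts $\varphi$, so
$\sigma_{\chi,\varphi}$ is stationary. Exactly one of $\varphi$ and $\varphi+x$
lies in $[0,1/2)$ with probability $2\nrm x$. Hence the correlation vector is
$\Delta_\chi$, and the first claim follows by convexity.

Let $\chi$ have order $n$. The $n$ points $\chi(g)+\varphi$ are equally spaced on
the circle. The two signs split them into two cyclic intervals, of sizes
$\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. So any two of the configurations
$\sigma_{\chi,\varphi}$ agree up to a translation and a global sign. Their
correlation vectors are therefore equal to each other, and hence to their average
over $\varphi$, which is $\Delta_\chi$.
\end{proof}

\subsection{Couplings and the best square wave}

Let $J\in\bbR^k$ be a vector of \textbf{couplings}. We write $K_i=|J_i|$, and we
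let $\eta_i=1$ if $J_i>0$ and $\eta_i=0$ otherwise. Then
\begin{equation}\label{signs}
(-1)^{\eta_i}J_i=-K_i.
\end{equation}
A configuration \textbf{satisfies} the $i$-th coupling at $g$ if
$\sigma(g)\sigma(g+d_i)=(-1)^{\eta_i}$, and \textbf{violates} it otherwise. For
$\eta\in\{0,1\}^k$, put
\[\Theta(\eta)=\{\theta\in\bbR^k:\ \theta\cdot\lambda\in\eta\cdot\lambda+2\bbZ
\text{ for all }\lambda\in\Lambda\}.\]
Finally, let $N$ be the product of the absolute values of all non-zero minors of
the matrix with columns $\ell_1,\dots,\ell_k$. If $\rho=0$, let $N=1$.

\begin{lemma}\label{bestwave}
For every $J\in\bbR^k$,
\begin{equation}\label{formula}
\min_\chi J\cdot\Delta_\chi=-\sum_iK_i+2\min_{\theta\in\Theta(\eta)}\sum_iK_i|\theta_i|.
\end{equation}
The minimum on the left is attained by a character $\chi$ of finite order such
that $2N\chi(d_i)=0$ for all $i$, and $\chi(d_i)=\eta_i/2$ for all but at most
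$\rho(D)$ indices $i$.
\end{lemma}

\begin{proof}
By Lemma~\ref{characters}, a vector $\theta$ belongs to $\Theta(\eta)$ if and only
if there is a character with $\chi(d_i)=(\eta_i+\theta_i)/2\bmod1$ for all $i$.
Every character arises in this way from some $\theta\in[-1,1]^k$. Since
$\Delta(x+1/2)=-\Delta(x)$, equation \eqref{signs} gives
\[J_i\Delta(\chi(d_i))=-K_i\Delta(\theta_i/2)=-K_i+4K_i\nrm{\theta_i/2}
\le-K_i+2K_i|\theta_i|,\]
with equality if $|\theta_i|\le1$. The minimum over characters exists by
compactness. It follows that the minimum over $\theta$ exists too, that
\eqref{formula} holds, and that an optimal $\theta$ gives an optimal character.

Among the optimal $\theta$, choose one whose support $S$ is smallest. We claim
that the vectors $\ell_i$, $i\in S$, are linearly independent. Otherwise there is
a non-zero $\alpha\in\bbR^k$, supported in $S$, with $\sum_i\alpha_i\ell_i=0$. Then
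$\theta+s\alpha\in\Theta(\eta)$ for all real $s$. The cost
$\sum_iK_i|\theta_i+s\alpha_i|$ is affine in $s$ as long as no coordinate changes
sign. It is minimal at $s=0$, so it is constant in this range. Moving $s$ in a
suitable direction until the first coordinate in $S$ vanishes, we obtain an
optimal vector with a smaller support, a contradiction.

Hence $|S|\le\rho$. Moreover
$\sum_{i\in S}\theta_i\ell_i=(\theta\cdot\lambda^1,\dots,\theta\cdot\lambda^\rho)$
is an integer vector, so $N\theta\in\bbZ^k$ by Cramer's rule.
Lemma~\ref{characters}, applied to $x=(\eta+\theta)/2$, gives the required
character.
\end{proof}

\section{Window Theorem for Lags with Two Relations}\label{secwindow}

In this section we show that no configuration does better than the square waves
when $\rho(D)\le2$. The statement is local and involves no randomness. We choose,
for each lag $d_i$, finitely many pairs $(g,g+d_i)$ and give them weights of total
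$1$. The choice depends only on $D$. We then prove that the weighted correlations
of every configuration lie in $\Sq(D)$.

The situation is simple when there is one relation $\lambda$. It gives a closed
walk in $G$ with $|\lambda_i|$ steps along the $i$-th lag. If $\eta\cdot\lambda$ is
odd, some coupling is violated on this walk, and nothing more is needed. With two
relations, the closed walk is replaced by a torus, and the violated pair by a
family of closed curves on that torus.

By a \textbf{window} we mean a tuple $(m_1,\dots,m_k)$ of finitely supported
probability measures on $G$. We first state the combinatorial lemma and derive
everything from it. Its proof closes the section.

\begin{lemma}\label{walls}
If $\rho(D)\le2$, then there is a window $(m_1,\dots,m_k)$ with the following
property. For every configuration $\sigma$ and every $\eta\in\{0,1\}^k$ there is a
vector $\theta\in\Theta(\eta)$ such that, for all $i$,
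\[|\theta_i|\le f_i,\qquad\text{where}\quad
f_i=m_i\bigl(\{g:\sigma(g)\sigma(g+d_i)\ne(-1)^{\eta_i}\}\bigr).\]
\end{lemma}

\begin{theorem}\label{window}
If $\rho(D)\le2$, then there is a window $(m_1,\dots,m_k)$ such that, for every
configuration $\sigma$, the vector $r(\sigma)$ with coordinates
\[r_i(\sigma)=\sum_{g\in G}m_i(g)\,\sigma(g)\sigma(g+d_i)\]
belongs to $\Sq(D)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{window}]
Take the window from Lemma~\ref{walls}. Fix $\sigma$ and $J\in\bbR^k$, and let
$\theta$ be given by that lemma for the sign pattern $\eta$ of $J$. We have
$r_i(\sigma)=(-1)^{\eta_i}(1-2f_i)$. By \eqref{signs} and \eqref{formula},
\[J\cdot r(\sigma)=-\sum_iK_i+2\sum_iK_if_i
\ge-\sum_iK_i+2\sum_iK_i|\theta_i|\ge\min_\chi J\cdot\Delta_\chi.\]
This holds for every $J$, so no hyperplane separates $r(\sigma)$ from the compact
convex set $\Sq(D)$.
\end{proof}

\begin{corol}\label{main}
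Let $\rho(D)\le2$. Then $\Real(D)=\Sq(D)$, and this set is a polytope with
rational vertices. For every $J$, the value $e(J)=\min_{r\in\Real(D)}J\cdot r$ is
given by \eqref{formula}. It is attained by a periodic square wave in which all
but at most $\rho(D)$ of the couplings are satisfied everywhere.
\end{corol}

\begin{proof}
Let $\sigma$ be stationary. Each $m_i$ has total mass $1$, so the correlation
vector of $\sigma$ equals $\bbE\,r(\sigma)$. By Theorem~\ref{window} this is an
average of finitely many points of $\Sq(D)$. Together with Lemma~\ref{waves}, this
gives $\Real(D)=\Sq(D)$.

By Lemma~\ref{bestwave}, every linear function attains its minimum over $\Sq(D)$
at a point $\Delta_\chi$ with $2N\chi(d_i)=0$ for all $i$. There are finitely many
such points, they are rational, and $\Sq(D)$ must be their convex hull.

Finally, take $\chi$ as in Lemma~\ref{bestwave}. By Lemma~\ref{waves},
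$\sigma_{\chi,0}$ is periodic and attains $e(J)$. Whenever $\chi(d_i)=\eta_i/2$,
we have $\sigma_{\chi,0}(g+d_i)=(-1)^{\eta_i}\sigma_{\chi,0}(g)$ for all $g$.
\end{proof}

\begin{corol}\label{three}
Let $a,b,c$ be positive integers. Then $\Real(a,b,c)$ is the convex hull of the
points $(\Delta(ta),\Delta(tb),\Delta(tc))$ for which one of $2ta$, $2tb$, $2tc$
is an integer. Every Ising chain with couplings at the distances $a,b,c$ and no
external field has a ground state whose period divides $2a$, $2b$ or $2c$.
\end{corol}

\begin{proof}
Here $k=3$ and $\rho(D)=2$. So for every $J$ the optimal character
$n\mapsto tn$ from Lemma~\ref{bestwave} has $td_i=\eta_i/2\bmod1$ for at least one
$i$. The corresponding square wave has period dividing $2d_i$.
\end{proof}

For the lags $(1,2,3)$ this leaves, up to sign, the five frequencies
$t=0,\frac16,\frac14,\frac13,\frac12$. They give the five known phases.

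\begin{corol}\label{cuts}
Let $G$ be finite, let $a,b\in G$, and let $w_a,w_b\ge0$. For each $g\in G$ take an
edge $\{g,g+a\}$ of weight $w_a$ and an edge $\{g,g+b\}$ of weight $w_b$. The
maximum weight of a cut in this multigraph is
\[2|G|\max_\chi\bigl(w_a\nrm{\chi(a)}+w_b\nrm{\chi(b)}\bigr).\]
In the graph on $\bbZ$ with three distances $a,b,c$, the largest proportion of
edges cut by a stationary configuration is
$\frac23\max_t(\nrm{ta}+\nrm{tb}+\nrm{tc})$, and a periodic one attains it.
\end{corol}

\begin{proof}
A configuration with correlation $r$ at some lag cuts a proportion $(1-r)/2$ of
the edges of that lag, and $(1-\Delta(x))/2=2\nrm x$. Apply Corollary~\ref{main}
with $J=(w_a,w_b)$, and with $J=(1,1,1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{walls}]
We may assume that $\rho(D)=2$. Otherwise we append $2-\rho(D)$ lags equal to $0$,
and extend $\eta$ by zeros. This replaces $\Lambda$ by
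$\Lambda\times\bbZ^{2-\rho(D)}$, and at the end we discard the additional
coordinates of $\theta$ and of the window.

Define $L:\bbR^2\to\bbR^k$ by $Lu=u_1\lambda^1+u_2\lambda^2$. Thus
$(Lu)_i=\ell_i\cdot u$ and $L(\bbZ^2)=\Lambda$. Let $I=\{i:\ell_i\ne0\}$. For
$i\notin I$ we take $m_i$ to be the point mass at $0$, and we will take
$\theta_i=0$.

\medskip\noindent\emph{The arrangement.}
For $\tau\in\bbR^k$, consider the lines
\[\{u\in\bbR^2:\ell_i\cdot u+\tau_i=n\}\qquad(i\in I,\ n\in\bbZ).\]
Lines with different indices $i,j$ can coincide only if $\ell_j=q\ell_i$ for some
rational $q$, and $\tau_j-q\tau_i\in\bbZ+q\bbZ$. This excludes a null set of
vectors $\tau$. Fix $\tau$ so that no two of the lines coincide.

The arrangement of these lines is locally finite and invariant under $\bbZ^2$. Its
\emph{vertices} are the points that lie on at least two lines. Its \emph{edges} are
the open segments into which the vertices cut the lines, and its \emph{faces} are
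the components of the complement of the lines. Since the $\ell_i$ span $\bbR^2$,
every line contains vertices, and all edges and faces are bounded. Each edge lies
on exactly one line, and the index $i$ of that line is the \emph{type} of the edge.

Let $v(u)=\lfloor Lu+\tau\rfloor\in\bbZ^k$, with the floor taken in each
coordinate. This vector is constant on each face, and we call it the \emph{label}
of the face. The two faces adjacent to an edge of type $i$ have labels $v$ and
$v+e_i$ for some $v$. We put $g_e=\pi(v)$ for such an edge $e$. Moreover
\begin{equation}\label{equivariance}
v(u+y)=v(u)+Ly\qquad(y\in\bbZ^2).
\end{equation}
As $\pi(Ly)=0$, the element $g_e$ does not change when $e$ is translated by an
integer vector.

Taking the quotient by $\bbZ^2$, we obtain a finite graph $X$ drawn on the torus
$\bbR^2/\bbZ^2$. It may have loops and multiple edges. No non-zero translation
maps a bounded edge to itself, so each edge of the arrangement projects
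injectively onto an edge of $X$.

\medskip\noindent\emph{The window.}
Let $i\in I$, and write $\ell_i=n\ell'$ with $n\ge1$ and $\ell'$ a primitive
integer vector. The lines of type $i$ project onto $n$ disjoint closed curves, each
of Euclidean length $|\ell'|$. So the edges of type $i$ in $X$ have total length
$|\ell_i|$. Give each such edge $e$ the weight
\[m_e=\frac{\operatorname{length}(e)}{|\ell_i|}.\]
These weights sum to $1$. Let $m_i$ be the probability measure on $G$ that puts
mass $m_e$ at $g_e$, for every edge $e$ of $X$ of type $i$. The window depends on
neither $\sigma$ nor $\eta$.

\medskip\noindent\emph{The walls.}
Now fix $\sigma$ and $\eta$. Colour the face with label $v$ by the sign
\[s(v)=(-1)^{\eta\cdot v}\sigma(\pi(v)).\]
Call an edge a \emph{wall} if its two faces have different colours. For an edge $e$
of type $i$, between the labels $v$ and $v+e_i$,
\[s(v)s(v+e_i)=(-1)^{\eta_i}\sigma(g_e)\sigma(g_e+d_i).\]
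Thus $e$ is a wall exactly when $\sigma(g_e)\sigma(g_e+d_i)\ne(-1)^{\eta_i}$. In
particular, being a wall is a property of an edge of $X$, and the walls of type $i$
in $X$ have total weight $f_i$.

When we go once around a vertex of the arrangement, the colour changes an even
number of times. So every vertex has even degree in the subgraph of $X$ formed by
the walls, where a loop counts twice. By Euler's theorem, the walls can be
partitioned into closed trails. Choose a direction along each trail.

Write $(x,y)^\perp=(-y,x)$. A directed wall $e$ of type $i$ is parallel to
$\ell_i^\perp$ and has length $m_e|\ell_i|$. Its displacement vector is therefore
$\varepsilon_em_e\ell_i^\perp$, for some sign $\varepsilon_e$. Define
\[\theta_i=\sum_{e\text{ a wall of }X\text{ of type }i}\varepsilon_em_e.\]
Then $|\theta_i|\le f_i$. It remains to prove that $\theta\in\Theta(\eta)$.

\medskip\noindent\emph{Integrality and parity.}
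The total displacement of all the directed walls of $X$ is
\begin{equation}\label{displacement}
z=\sum_i\theta_i\ell_i^\perp=(-\theta\cdot\lambda^2,\ \theta\cdot\lambda^1).
\end{equation}
Each closed trail lifts to a polygonal path in the plane, from a vertex to an
integer translate of that vertex. Hence $z\in\bbZ^2$.

Choose $h$ so that the horizontal lines $u_2\in h+\bbZ$ contain no vertex. This is
possible because $X$ is finite. These lines cross the edges transversally, and they
project onto one circle $C$ in the torus. We count the points at which $C$ meets
the walls of $X$ in two ways.

First, take a point $u$ that lies in a face and has $u_2=h$, and move horizontally
from $u$ to $u+(1,0)$. This goes around $C$ once. By \eqref{equivariance} the label
increases by $\lambda^1$, so the colour is multiplied by
$(-1)^{\eta\cdot\lambda^1}$. The colour changes exactly at the walls. So the number
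of points is congruent to $\eta\cdot\lambda^1$ modulo $2$.

Second, follow the lift of one closed trail, and let $z'\in\bbZ^2$ be its
displacement. The integer $\lfloor u_2-h\rfloor$ changes by $\pm1$ whenever the
trail meets $C$, and at no other time. Its total change is $z'_2$. Summing over the
trails, we see that the number of points is congruent to $z_2$ modulo $2$.

By \eqref{displacement}, the integer $\theta\cdot\lambda^1$ is thus congruent to
$\eta\cdot\lambda^1$ modulo $2$. The same count for a vertical circle shows that the
integer $-\theta\cdot\lambda^2$ is congruent to $\eta\cdot\lambda^2$. Since
$\lambda^1$ and $\lambda^2$ generate $\Lambda$, we obtain $\theta\in\Theta(\eta)$.
\end{proof}

For three positive lags $D=(a,b,c)$ in $\bbZ$ the window is short. Indeed,
$D\cdot Lu=0$, so every label satisfies
$D\cdot\tau-(a+b+c)<\pi(v)\le D\cdot\tau$. Hence $r(\sigma)$ depends on at most
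$a+b+c$ consecutive terms of $\sigma$.

\section{A hard set of lags}\label{sechard}

With three relations, the plane in the proof above becomes a three-dimensional
space, and the walls become surfaces. A closed surface need not be orientable, so
nothing replaces Euler's theorem. In this section we show that the result itself
fails at this point.

\begin{theorem}\label{four}
Let $G=\bbZ$, $D=(1,2,3,6)$ and $J=(3,3,1,-2)$. Then $J\cdot\Delta_\chi\ge-3$ for
every character $\chi$, while $e(J)\le-11/3$.
\end{theorem}

\begin{proof}
Let $F(t)=3\Delta(t)+3\Delta(2t)+\Delta(3t)$. This function is even and has period
$1$. We have $F(0)=7$ and $F(1/6)=F(1/3)=F(1/2)=-1$, so $F\ge-1$ on $\frac16\bbZ$.
As $\Delta$ has Lipschitz constant $4$, the function $F$ has Lipschitz constant
$4(3+6+3)=48$.

Let $\delta$ be the distance from $t$ to $\frac16\bbZ$. Then
$\Delta(6t)=1-24\delta$, and for the character $\chi(n)=tn$ we get
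\[J\cdot\Delta_\chi=F(t)-2\Delta(6t)\ge(-1-48\delta)-2(1-24\delta)=-3.\]

On the other hand, consider the sequence that repeats the block
$(-,-,+,-,+,+)$. Its correlation vector is $(-\frac13,-\frac13,\frac13,1)$, and its
energy is $-1-1+\frac13-2=-\frac{11}3$.
\end{proof}

\begin{corol}\label{sharp}
We have $\Real(D)\ne\Sq(D)$ for some $d+3$ lags generating $\bbZ^d$, for every
$d\ge1$, and for some three lags in a finite cyclic group.
\end{corol}

\begin{proof}
In $\bbZ^d$, take the lags of Theorem~\ref{four} along the first axis, and add the
other $d-1$ unit vectors with couplings $0$. Extend the sequence above so that it
depends only on the first coordinate.

In $\bbZ/6\bbZ$, take $D=(1,2,3)$ and $J=(3,3,1)$. Every square wave has energy
$F(t)\ge-1$ for some $t\in\frac16\bbZ$, and the block above has energy $-5/3$.
\end{proof}

\section{Complexity results}\label{seccomplexity}

In this section all numbers are written in binary. The group $G$ is given as a
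product of cyclic groups.

\begin{theorem}\label{energyalg}
The following problem can be solved in polynomial time.

Given: $G$, lags $D$ with $\rho(D)\le2$, and couplings $J\in\bbQ^k$.

Compute $e(J)$, and the values $\chi(d_i)$ of a character that attains it.
\end{theorem}

\begin{proof}
A basis of $\Lambda$ can be computed in polynomial time by the Hermite normal form
algorithm \cite{kannan}. By Corollary~\ref{main} and Lemma~\ref{bestwave}, it is
enough to minimize $\sum_iK_ix_i$ subject to
\[-x_i\le\theta_i\le x_i,\quad x_i\le1\quad(i\le k),\qquad
\theta\cdot\lambda^j=\eta\cdot\lambda^j+2n_j\quad(j\le\rho),\]
where the $x_i$ and $\theta_i$ are real and the $n_j$ are integers. The character is
then given by $\chi(d_i)=(\eta_i+\theta_i)/2$.

There are at most two integer variables. By Lenstra's theorem \cite{lenstra}, a
system of linear inequalities with a fixed number of integer variables, and any
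number of real ones, can be solved in polynomial time. The optimum lies between $0$
and $\sum_iK_i$. By the proof of Lemma~\ref{bestwave}, its denominator divides $N$
times the product of the denominators of the $J_i$. The number $N$ is a product of
$O(k^2)$ minors, so it has polynomially many digits. Binary search therefore finds
the optimum and a solution attaining it.
\end{proof}

\begin{theorem}\label{polytopealg}
Let $a,b,c$ be positive integers and $W=a+b+c$. The polytope $\Real(a,b,c)$ has
$O(\log W)$ vertices. Its vertices and facets can be listed in time polynomial in
$\log W$. Hence the realizability problem for three lags and a rational vector is
in~$\mathrm P$.
\end{theorem}

\begin{proof}
We use two facts about the convex hull of the integer points in a polygon given by
four inequalities whose coefficients have $O(\log W)$ digits. This hull has
$O(\log W)$ vertices \cite{cook}, and they can be listed in time polynomial in
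$\log W$ \cite{harvey}.

By Corollary~\ref{three}, we only need the frequencies $t$ for which one of $2ta$,
$2tb$, $2tc$ is an integer. The three cases are symmetric, so consider
$t=(2n+\epsilon)/(2a)$, where $\epsilon\in\{0,1\}$ is fixed and $n$ ranges over
$\bbZ$. Then $\Delta(ta)=(-1)^\epsilon$. The points congruent modulo $\bbZ^2$ to
one of the pairs $(tb,tc)$ form the set
\[\Gamma_\epsilon=\tfrac\epsilon{2a}(b,c)+\Gamma,\qquad\text{where}\quad
\Gamma=\bbZ^2+\bbZ\cdot\tfrac1a(b,c).\]
The lattice $\Gamma$ lies between $\bbZ^2$ and $\frac1a\bbZ^2$. Its Hermite normal
form gives a basis with entries in $\{0,\frac1a,\dots,1\}$.

Every point of $\Gamma_\epsilon$ has a representative in $[-\frac12,\frac12]^2$.
The axes cut this square into four closed squares $Q$, and the map
$(x,y)\mapsto(\Delta(x),\Delta(y))$ is affine on each of them. So only the vertices
of $\operatorname{conv}(\Gamma_\epsilon\cap Q)$ can give vertices of
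$\Real(a,b,c)$. In the coordinates given by the basis of $\Gamma$, the set
$\Gamma_\epsilon\cap Q$ consists of the integer points satisfying four inequalities
with integer coefficients of size $O(W)$.

Altogether there are $3\cdot2\cdot4$ such hulls. They give $O(\log W)$ rational
points of $\bbR^3$, with $O(\log W)$ digits each, whose convex hull is
$\Real(a,b,c)$. Its vertices and facets can then be found by trying all triples of
these points.
\end{proof}

The table below summarizes the results. In the row for $\bbZ^d$ the lags are assumed
to span $\bbR^d$. In every case of the middle column there is a periodic square wave
among the ground states, and the ground state energy is computable in polynomial
time.

\begin{center}
\begin{tabular}{|c|cc|}
\hline
group & square waves always suffice & square waves can fail\\
\hline
finite & at most $2$ lags & $3$ lags\\
$\bbZ$ & at most $3$ lags & $4$ lags\\
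$\bbZ^d$ & at most $d+2$ lags & $d+3$ lags\\
\hline
\end{tabular}
\end{center}

\section{Conclusion}\label{secconclusion}

The last column of the table says that square waves can fail, but not what replaces
them. We do not know whether a chain with four couplings always has a ground state
whose period is polynomial in the largest lag. Nor do we know whether five couplings
in the plane always allow a periodic ground state. Our proof relies on the walls
being curves, so these questions seem to need another idea.

One can also prescribe the mean of the sequence along with three correlations, which
amounts to adding an external field. The natural candidates are then the sequences
obtained by replacing the half-circle in the definition of a square wave by an
arbitrary arc. Do their mixtures give all the attainable values? The window of
Section~\ref{secwindow} gives weights to pairs of sites but not to single sites, and
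it does not answer this question.

\end{document}
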